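# Copy-Robust Rules for Liquid Democracy with Ranked Delegations

Claude

*Autonomous unpublished manuscript*

## Abstract

In liquid democracy with ranked delegations, a delegation rule is copy-robust if no voter can change the tally by casting a copy of her representative's vote instead of delegating. Earlier work has produced impossibility results for this property and a few rules that have it. We determine all copy-robust rules, fractional or not, with no further axiom. They are exactly the rules that repeatedly contract delegation cycles and choose an exit for each contracted set, and each of them selects minimum-cost branchings for suitable costs. In particular, copy-robustness implies confluence. For rules that do not split votes, the classification already holds under the weaker axiom of Utke and Schmidt-Kraepelin. We then characterize the Random Walk Rule, the uniform mixture of all Borda branchings, by copy-robustness and three further axioms, and we show that none of the four can be omitted.

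## 1 Introduction

In liquid democracy, a voter either casts her vote or passes it to a delegate, who may pass it on in turn. Votes that run into a cycle are lost unless voters name back-up delegates. Once ballots are ranked lists of delegates, a *delegation rule* has to decide where each vote ends up.

Behrens and Swierczek (2015) pointed out a way to manipulate such a rule. A delegating voter can find out how her representative votes and cast the same vote herself. Her opinion is recorded as before, but other votes may be rerouted. A rule that is immune to this is called *copy-robust*.

Brill et al. (2022) proved that no sequence rule is both copy-robust and *confluent*, where confluence means that all votes passing through a voter continue along the same path. They also showed that BordaBranching, which selects a branching of minimum rank sum, has both properties. Utke and Schmidt-Kraepelin (2023) extended the impossibility to all anonymous rules that keep votes whole. They showed that the *Random Walk Rule*, which splits votes, is anonymous, confluent, and copy-robust, and they asked which other rules are.

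**Our Contribution.** We replace these impossibility results and examples by a classification. A rule is copy-robust if and only if it is a *contraction rule*, and if and only if it selects minimum-cost branchings for costs that do not depend on who decides to cast (Theorem 3). Neither anonymity nor confluence is assumed.

We use copy-robustness in the sense of Behrens and Swierczek, where the whole tally must be preserved. For non-fractional rules we prove that this is equivalent to the seemingly weaker axiom of Utke and Schmidt-Kraepelin (Theorem 5). Their impossibility then holds without confluence (Corollary 6). The classification does not extend to the still weaker axiom of Brill et al., nor to the fractional form of the axiom of Utke and Schmidt-Kraepelin. We give a counterexample for each.

The classification yields a continuum of anonymous, confluent, copy-robust rules. Our second main result singles out the Random Walk Rule among all rules by four independent axioms (Theorem 7 and Proposition 8). To our knowledge, this is its first axiomatic characterization.

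**Related Work.** Ranked delegations were studied axiomatically by Kotsialou and Riley (2020) and linked to branchings by Kavitha et al. (2022). Tyrovolas, Constantinescu, and Elkind (2024) analyze minimum-cost branchings under a participation axiom related to copy-robustness. The Random Walk Rule appears in Brill (2018), where it is attributed to Conitzer. Utke and Schmidt-Kraepelin (2023) showed that it mixes uniformly over the Borda branchings; see also Fita Sanmartín, Damrich, and Hamprecht (2021).

Contracting cycles is the classical way to find optimal branchings (Chu and Liu 1965; Edmonds 1967; Fulkerson 1974). It also underlies the cycle hierarchy of Freidlin and Wentzell (1984) and the algorithm of Utke and Schmidt-Kraepelin. What we add is that the exits may be chosen arbitrarily and that copy-robustness forces this form.

Recovering a process from its hitting distributions is a classical theme (Blumenthal, Getoor, and McKean 1962). One step of our characterization follows the idea of Luce's (1959) choice axiom. Our pasting axiom resembles the local invariance axioms used for PageRank (Altman and Tennenholtz 2005; Wąs and Skibski 2020). Grossi et al. (2026) characterize a random-walk measure of voting power, but for ballots with a single delegate.

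## 2 The Model

An *instance* $G$ is a finite digraph $(V,E)$ without loops or parallel edges, together with ranks $r(e)\in\mathbb N_{\ge1}$ that are distinct on edges with the same tail. Voters are identified with natural numbers. If $(v,x)\in E$, we say that $v$ *names* $x$. The ranked outgoing edges of $v$ form her *ballot*, and the edge of smallest rank leads to her *first choice*.

The sinks form the set $C$ of *casting* voters, and $D=V\setminus C$ is the set of *delegating* voters. Every voter must have a path to $C$. These are the reduced instances of Brill et al. (2022), in which isolated voters have been removed and leave gaps in the ranks.

**Definition.** A *delegation rule* $f$ assigns to every voter $v$ of every instance $G$ a probability distribution $f_v(G)=(f_{v,c}(G))_{c\in C}$ on the casting voters that $v$ can reach. We call $f_v(G)$ the *row* of $v$. The *weight* of $c\in C$ is $\pi_c(G)=\sum_{v\in V}f_{v,c}(G)$.

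The row of a casting voter $c$ is the point mass $\delta_c$. A rule is *non-fractional* if all rows are point masses, so that each voter has one *representative*. It is *anonymous* if it commutes with renaming the voters.

A *branching* is an acyclic set containing one outgoing edge of each delegating voter. It attaches every voter to a casting voter. A non-fractional rule is *confluent* if each of its outcomes is induced by a branching. Following Utke and Schmidt-Kraepelin, a fractional rule is confluent if every vote can be sent along a randomly chosen walk to $C$ which, conditioned on meeting a voter $v$, ends according to $f_v(G)$.

For $U\subseteq D$, let $G^U$ be the instance in which the voters in $U$ keep their ballots and all others cast. We write $G_v=G^{D\setminus\{v\}}$ for the instance in which $v$ has decided to cast.

## 3 Delegation Rules

We introduce two classes of rules, which will turn out to coincide. Results marked (★) are proved in the appendix.

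### 3.1 Branching Rules

Give the edges positive weights, and let the weight of a branching be the product of its edge weights. Consider the walk that leaves each delegating voter along an edge chosen with probability proportional to its weight. We use the Markov chain tree theorem in the following form (Leighton and Rivest 1986; Pitman and Tang 2018): the walk from $v$ ends in $c$ with probability equal to the total weight of the branchings that attach $v$ to $c$, divided by the total weight of all branchings.

Now take integer costs $\kappa(e)$, positive reals $w(e)$, and edge weights $w(e)\varepsilon^{\kappa(e)}$. As $\varepsilon\to0$, the absorption probabilities converge to the *$(\kappa,w)$-assignment*. This is the expected outcome of drawing a branching $B$ of minimum $\kappa$-cost with probability proportional to $\prod_{e\in B}w(e)$.

**Random Walk Rule ($R$):** The $(r,1)$-assignment. It draws uniformly from the *Borda branchings*, that is, those of minimum rank sum.

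**Definition.** A rule $f$ is a *min-cost branching rule* if for every instance $G$ there are $\kappa$ and $w$ such that $f(G^U)$ is the $(\kappa,w)$-assignment of $G^U$ for all $U\subseteq D$.

Stopping the walk at its first visit to $V\setminus U$ and letting $\varepsilon\to0$ shows that $(\kappa,w)$-assignments satisfy

$$f_u(G)=\sum_{x\in V\setminus U}f_{u,x}(G^U)\,f_x(G)\qquad\text{for all }U\subseteq D,\ u\in V. \tag{1}$$

We call a rule *consistent* if it satisfies (1) on every instance.

### 3.2 Contraction Rules

An *exit function* $\mu$ assigns to each instance $H$ with at least one delegating voter a probability distribution $\mu(H)$ on those casting voters of $H$ that somebody names. Given $G$ and a nonempty set $K\subseteq D$, we write $\mu_K=\mu(G^K)$. This is a distribution on voters outside $K$ who are named by members of $K$.

**Contraction rule of $\mu$:** Partition $D$ into singletons, called *blocks*.

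1. Form a Markov chain on the current blocks and the casting voters. Casting voters are absorbing. From a block $K$, draw $x\sim\mu_K$ and move to the block of $x$, or to $x$ if she casts.
2. If some recurrent class consists of blocks, replace them by their union and return to Step 1.
3. Otherwise, give each delegating voter the absorption probabilities of her block.

By the *blocks of $G$* we mean all blocks created along the way. Those present at the end are *final*. By induction, every block induces a strongly connected subgraph.

**Proposition 1 (★).** *The blocks of $G$ do not depend on the order of the merges. For $U\subseteq D$, the blocks of $G^U$ are the blocks of $G$ that are contained in $U$.*

The following rule will be useful later.

**UniformExit:** The contraction rule in which $\mu(H)$ is the head of an edge drawn uniformly from those edges into casting voters that lie in some Borda branching of $H$.

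For an example, let $w_1,w_2,w_3$ form a cycle of rank-1 edges and name $x,x,y$, respectively, at rank 2. Let $x$ and $y$ name $w_1$ at rank 1 and the casting voters $a$ and $b$, respectively, at rank 2. UniformExit first merges the cycle and then merges all five delegating voters. Two Borda branchings use $(x,a)$ and one uses $(y,b)$. Hence $R$ splits each delegated vote $2:1$ between $a$ and $b$, whereas UniformExit splits it evenly.

Although the exit function is arbitrary, its choices can always be explained by costs.

**Proposition 2 (★).** *Every contraction rule is a min-cost branching rule.*

## 4 Axiomatic Analysis

We first classify the copy-robust rules and then characterize $R$.

### 4.1 Copy-Robustness

Suppose that $v$ casts, and divides the weight she now holds in the way her own vote was divided before. The axiom says that the tally stays the same.

**Definition.** A rule $f$ is *copy-robust* if for every instance $G$, every $v\in D$, and every $c\in C$,

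$$\pi_c(G)=\pi_c(G_v)+\pi_v(G_v)\,f_{v,c}(G). \tag{2}$$

For non-fractional rules, this says that copying never changes the count on a binary issue, as Behrens and Swierczek (2015) demand.

**Theorem 3 (★).** *For every delegation rule $f$, the following are equivalent:*

1. *$f$ is copy-robust;*
2. *$f$ is consistent;*
3. *$f$ is a contraction rule;*
4. *$f$ is a min-cost branching rule.*

The theorem gives a free parametrization. Call an instance a *cluster* if the procedure ends with the single block $D$. The procedure evaluates $\mu$ only on clusters, and on a cluster $H$ every delegating voter gets the row $\mu(H)$. Whether $H$ is a cluster depends only on values of $\mu$ at instances with fewer delegating voters.

We therefore obtain every copy-robust rule exactly once by choosing an arbitrary exit distribution for each cluster, in order of increasing $|D|$. Point masses give the non-fractional rules. Choices that commute with renaming give the anonymous rules, of which there is a continuum.

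**Corollary 4.** *Every copy-robust rule is confluent.*

*Proof.* If the rule is non-fractional, any minimum-cost branching from statement 4 induces its outcome. In general, let each vote follow the final Markov chain of the contraction procedure and visit all members of every block it enters. Conditioned on meeting $v$, it then ends according to $f_v(G)$. ∎

Two weaker axioms have been used for non-fractional rules. Utke and Schmidt-Kraepelin require (2) only when $c$ is the representative of $v$. We call this *pairwise* copy-robustness. Brill et al. require it only when, in addition, the path of $v$ is a single edge. We call this *direct* copy-robustness. The pairwise axiom says nothing explicit about third parties, but it protects them all the same.

**Theorem 5 (★).** *A non-fractional rule is pairwise copy-robust if and only if it is copy-robust.*

Using the four-voter instances from the earlier impossibility proofs, we can now drop confluence.

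**Corollary 6.** *No non-fractional rule is anonymous and pairwise copy-robust.*

*Proof.* Such a rule is consistent by Theorems 3 and 5. Among four voters of whom three cast, a voter with two edges of ranks 1 and 2 always follows the same rank $i$, by anonymity. Let $u$ and $v$ name each other at rank $i$ and name distinct casting voters at the other rank. By (1) they have the same representative, which contradicts the symmetry of the instance. ∎

Theorem 5 cannot be extended in either of the two obvious directions.

*The direct axiom is too weak, even with confluence.* Reverse the ballot of every voter who is somebody's only delegate, and then apply BordaBranching with the tie-breaking of Brill et al. This rule is confluent. It inherits direct copy-robustness from BordaBranching, because a voter whose path is a single edge causes no reversal. Now let $u$ name only $v$, and let $v$ name $c$ before $c'$. Both votes go to $c'$, but if $u$ casts, the vote of $v$ moves to $c$.

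*The fractional pairwise axiom is too weak, even with anonymity and confluence.* For fractional rules, Utke and Schmidt-Kraepelin compare only the total weight of $v$ and all her representatives. This is no constraint when the vote of $v$ is spread over all casting voters. Take the rule that draws uniformly from all branchings. Change it on the four-voter instances in which $u$ names $v$ and $c$, and $v$ names $c$ and $c'$, by setting $f_{u,c}=2/3$ instead of $3/4$. Every comparison involving these instances is vacuous under their axiom, but (2) now fails for $v$.

### 4.2 Characterization of the Random Walk Rule

We add three axioms. The first is taken from the appendix of Brill et al. (2022).

**Definition.** A rule satisfies *independence of isolated casting voters (IIC)* if deleting a casting voter whom nobody names changes no other row.

The second axiom concerns copying a ballot instead of a vote. Let $u$ be a delegating voter who is named by $v$ and by nobody else, and let $m$ be the smallest rank on her ballot. Voter $v$ *pastes* this ballot by deleting $(v,u)$ and adding, for each edge $(u,x)$ with $x\ne v$, an edge $(v,x)$ of rank

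$$r(v,u)+r(u,x)-m.$$

This is allowed if the new ballot of $v$ repeats no name and no rank. In words, the list of $u$ is written into the list of $v$, starting at the position of $u$.

**Definition.** A rule is *paste-robust* if pasting never changes the weights.

The third axiom says that naming several delegates achieves nothing that a voter could not achieve, in expectation, by naming one of them at random. For an edge $e$ leaving $v$, let $G|e$ arise by deleting the other edges of $v$. Call $e$ *viable* if $G|e$ is an instance.

**Definition.** A rule is *hedging-robust* if, for every $G$ and $v\in D$, the weight vector $\pi(G)$ is a convex combination of the vectors $\pi(G|e)$ over the viable edges $e$ of $v$.

**Theorem 7 (★).** *The Random Walk Rule is the only delegation rule that is copy-robust, paste-robust, and hedging-robust and satisfies IIC.*

Anonymity and confluence are consequences here, and so is the priority of better-ranked delegates.

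**Proposition 8 (★).** *The four axioms in Theorem 7 are independent. In particular, UniformExit satisfies all of them except hedging-robustness.*

## 5 Discussion

A copy-robust rule has just one kind of decision to make: where the votes of a cluster go. This explains why minimum-cost branchings keep appearing in this setting. It also locates the conflict with anonymity, since a symmetric cluster has no symmetric deterministic exit.

The proofs of Theorems 3 and 5 do not use the ranks. They remain valid if ballots contain ties or if isolated voters are kept in the instance. Theorem 7 is proved for strict rankings only.

The rule $R$ is invariant under pasting even when other voters also name $u$. We do not know whether hedging-robustness is still needed if this stronger invariance is assumed.

## Appendix A: Missing Proofs of Section 3

**Proof of Proposition 1.** Distinct recurrent classes are disjoint, and merging one does not affect the transitions within another. So an available merge stays available until it is performed, and it commutes with the merges performed in the meantime. Given two complete runs, the first merge of one therefore occurs in the other and can be moved to its front. By induction, both runs create the same blocks.

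Whether given blocks form a recurrent class depends only on their own exit distributions, and $(G^U)^K=G^K$ for $K\subseteq U$. Hence every run on $G^U$ is the beginning of a run on $G$. Conversely, the merges that build a block $K\subseteq U$ of $G$ are the beginning of a run on $G^U$. ∎

**Proof of Proposition 2.** Let $K_1,\dots,K_m$ be the blocks of $G$ in order of creation, with the singletons first. Any two are nested or disjoint. For each $y$ in the support of $\mu_{K_i}$, choose one edge from $K_i$ to $y$, and let $F_i$ be the set of these edges.

If $K_j\subsetneq K_i$, then the edges of $F_j$ stay inside $K_i$. Call such edges the *inner edges* of $K_i$. It follows that the sets $F_i$ are pairwise disjoint. By induction, the inner edges make $K_i$ strongly connected.

Put $n=|V|$ and $\Lambda_i=(2n)^i$. We define $\kappa$ and $w$ on $F_1,F_2,\dots$ in turn. For $x\in K_i$, consider the spanning in-trees of $K_i$ with root $x$ that use only inner edges. Let $a(x)$ be their minimum cost, and let $b(x)>0$ be the total $w$-weight of those of minimum cost. For a singleton, $a=0$ and $b=1$. For $e=(x,y)\in F_i$, set

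$$\kappa(e)=\Lambda_i-a(x),\qquad w(e)=\mu_{K_i}(y)/b(x).$$

Inductively $0\le a(x)\le(n-1)\Lambda_{i-1}<\Lambda_i/2$, so $\Lambda_i/2<\kappa(e)\le\Lambda_i$. All remaining edges get $\kappa=\Lambda_{m+1}$ and $w=1$.

Consider $G^{K_i}$. An edge of $F_i$ together with a cheapest in-tree rooted at its tail is a branching of cost $\Lambda_i$. Any two edges of $F_i$ cost more than $\Lambda_i$. So does any edge of $G^{K_i}$ that is neither inner nor in $F_i$. Every branching must leave $K_i$, so the branchings just described are exactly those of minimum cost. Those ending in $y$ have total weight $\mu_{K_i}(y)$. Thus the $(\kappa,w)$-assignment $g$ satisfies $g_x(G^{K_i})=\mu_{K_i}$ for all $x\in K_i$.

Let $U\subseteq D$. By Proposition 1, each final block $K$ of $G^U$ is one of the $K_i$. Since $g$ satisfies (1),

$$g_x(G^U)=\sum_y\mu_K(y)\,g_y(G^U)\qquad\text{for all }x\in K.$$

The final Markov chain of $G^U$ is absorbing, so its absorption probabilities are the unique solution of these equations. Hence $g(G^U)$ is the outcome of the contraction rule. ∎

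## Appendix B: Missing Proofs of Section 4

We begin with two lemmas for Theorem 3. Given a rule and an instance, put $h_v=\pi_v(G_v)$ for $v\in D$. Then $1\le h_v\le|D|$, and $h_v=|D|$ if and only if $f_{u,v}(G_v)=1$ for all $u\in D$.

**Lemma 9.** *Fix the outcomes on all $G_v$, and regard (2) as a system of equations for the rows $f_v(G)$, $v\in D$. If $h_v<|D|$ for some $v$, there is at most one solution. Otherwise, in every solution all these rows are equal.*

*Proof.* For two solutions, let $\Delta_v$ be the difference of the rows of $v$. Then $\Delta=\sum_{v\in D}\Delta_v$ is the difference of the weight vectors, and (2) gives $\Delta=h_v\Delta_v$. Hence $\Delta=(\sum_{v\in D}1/h_v)\Delta$. In the first case the sum exceeds 1, so $\Delta=0$ and all $\Delta_v=0$.

In the second case $\pi_c(G_v)=1$ for all $c\in C$ and $v\in D$. So $f_{v,c}(G)=(\pi_c(G)-1)/|D|$ does not depend on $v$. ∎

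**Lemma 10.** *Let $g$ be a contraction rule. If $u$ and $v$ lie in different final blocks of $G$, then $g_{u,v}(G_v)<1$ or $g_{v,u}(G_u)<1$.*

*Proof.* In the final chain, take a shortest route of positive probability from one of the two blocks to a casting voter $c$. Say it starts at the block of $u$. Then it avoids the block of $v$, so each block $K$ on it is a block of $G_v$.

By Proposition 2, $g$ is consistent, so $g_x(G_v)=\sum_y\mu_K(y)g_y(G_v)$ for $x\in K$. Going backwards along the route gives $g_{u,c}(G_v)>0$. ∎

**Proof of Theorem 3.** The implication 3 ⇒ 4 is Proposition 2, and 4 ⇒ 2 was observed in Section 3.1. For 2 ⇒ 1, take $U=D\setminus\{v\}$ in (1) and sum over $u\in V$.

For 1 ⇒ 3, let $f$ be copy-robust. If an instance $H$ has $h_v=|D|$ for all $v\in D$, let $\mu(H)$ be the common row from Lemma 9. Otherwise, choose $\mu(H)$ arbitrarily. Let $g$ be the contraction rule of $\mu$. It is copy-robust by the implications already shown.

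We prove $f(G)=g(G)$ by induction on $|D|$, the case $D=\emptyset$ being trivial. By induction, the rules agree on all $G_v$. If some $h_v<|D|$, they agree on $G$ by Lemma 9. Otherwise, $D$ is a single final block by Lemma 10, and $g_v(G)=\mu(G)=f_v(G)$ for all $v\in D$. ∎

**Proof of Theorem 5.** Copy-robustness clearly implies the pairwise axiom. Conversely, let $f$ be non-fractional and pairwise copy-robust. For distinct casting voters $x,y$ of an instance $H$, let $H^{x\to y}$ be the instance in which $x$ names only $y$, at rank 1. The axiom gives

$$\pi_y(H^{x\to y})=\pi_x(H)+\pi_y(H). \tag{3}$$

*Claim.* All other casting voters have the same weight in $H^{x\to y}$ as in $H$.

We use induction on the number $k$ of casting voters of $H$. For $k\le3$, the claim follows from (3), since the total weight is $|V|$. Let $k\ge4$, fix $y$, and put $d(x,z)=\pi_z(H^{x\to y})-\pi_z(H)$ for distinct casting voters $x,z\neq y$.

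First let both $x$ and $z$ name $y$. Applying (3) twice shows that $y$ gets weight $\pi_x(H)+\pi_y(H)+\pi_z(H)+d(x,z)$. The order of the two changes does not matter, so $d(x,z)=d(z,x)$.

Next let $x$ name $y$ and let $z$ name a fourth casting voter $t$. Applying (3) to $H^{x\to y}$ shows that $t$ gets weight $\pi_z(H)+\pi_t(H)+d(x,z)+d(x,t)$. Applying the induction hypothesis to $H^{z\to t}$ shows that she gets weight $\pi_z(H)+\pi_t(H)$. Hence $d(x,z)=-d(x,t)$.

Together, these identities give $d(x,z)=-d(x,t)=d(z,t)=-d(z,x)=-d(x,z)$. So $d=0$, which proves the claim.

Now let $v$ have representative $c$ in $G$. For $x\in C\setminus\{c\}$, put $\eta(x)=\pi_x(G)-\pi_x(G_v)$. By the pairwise axiom and conservation of weight, $\sum_x\eta(x)=0$.

Fix $x$, and obtain $J$ from $G$ by letting each casting voter other than $x$ and $c$ name only $c$. By the claim, $\eta(x)=\pi_x(J)-\pi_x(J_v)$. If $x$ represents $v$ in $J$, this difference equals $\pi_v(J_v)$. If $c$ does, it equals 0 by conservation of weight. So all $\eta(x)$ are nonnegative, and hence zero. This is (2). ∎

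We turn to Theorem 7. After $v$ has pasted the ballot of $u$, nobody names $u$. We call pasting and then deleting $u$ *eliminating* $u$. If $u$ has a single edge to some $x\ne v$, this undoes a subdivision of the edge $(v,x)$. If her single edge leads back to $v$, it deletes $(v,u)$. The *gap* of a ballot with two edges is the difference of their ranks.

In the next two lemmas, $f$ satisfies the four axioms. By Theorem 3, it is consistent.

**Lemma 11.**

- *(a) The row $f_v(G)$ depends only on the part of $G$ that is reachable from $v$.*
- *(b) Eliminating a voter changes no remaining row. Also, $f_v(G)$ is a convex combination of the rows $f_v(G|e)$ over the viable edges $e$ of $v$.*
- *(c) On instances in which nobody is named twice, $f$ commutes with renaming and is unaffected by adding a constant to all ranks on one ballot.*
- *(d) A delegating voter with at most two edges has the same row as her first choice.*

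*Proof.* (a) Apply (1) with $U$ the set of delegating voters reachable from $v$. This gives $f_v(G)=f_v(G^U)$. Nobody names the unreachable voters in $G^U$, so IIC lets us delete them.

(b) Let $G$ and $G'$ differ only in the nonempty ballot of $v$. Then $G_v=G'_v$, so (2) gives $\pi(G)-\pi(G')=h_v\,(f_v(G)-f_v(G'))$. Moreover, by (1), the row of $v$ determines all other rows. Both statements now follow from the axioms and (a).

(c) It suffices to rename one voter $x$ to a fresh name $x'$ while shifting her ranks. Form $H$ by giving $x'$ the shifted ballot of $x$ and letting $x$ name only $x'$. The new edge gets the smallest rank of the old ballot, or rank 1 if $x$ was casting. By (1), $x$ and $x'$ have the same row in $H$.

Eliminating $x$, or deleting her if nobody names her, turns $H$ into the renamed instance. If $x$ was delegating, eliminating $x'$ turns $H$ into the original instance. If $x$ was casting, then $H_x$ is the original instance plus an unnamed casting voter, and (1) transfers all shares of $x$ to $x'$. In both cases the outcomes correspond.

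(d) For a single edge, apply (1) with $U=\{v\}$. For two edges with gap $g$, parts (a) and (c) show that in $G^{\{v\}}$ the first choice receives a share $p$ depending only on $g$. By (1), it suffices to show that $p=1$.

Let $v$ name $a$ before $u$, and let $u$ name $b$ before $v$, both with gap $g$, where $a$ and $b$ cast. Put $\alpha=f_{v,a}$. By (c), $f_{u,a}=f_{v,b}=1-\alpha$. So (1) gives $\alpha=p+(1-p)(1-\alpha)$, that is, $\alpha(2-p)=1$.

Eliminating $u$ leaves $v$ naming $a$ before $b$ with gap $g$. Hence $\alpha=p$, and $p(2-p)=1$ forces $p=1$. ∎

Call an instance *binary* if every ballot has at most two edges. In a binary instance, call a voter *open* if she has two edges and her second choice is a delegating voter.

**Lemma 12.** *On binary instances without open voters, the four axioms determine the outcome.*

*Proof.* By Lemma 11(d), it suffices to determine the common row $\rho$ on a cycle $Z$ of first choices. By Lemma 11(a), we may assume that the instance consists of $Z$ and the casting voters whom its members name second.

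Subdivide each edge leaving $Z$ and let the new voters cast. By Lemma 11(b) and (1), it suffices to treat the resulting instance. So we may assume that the edges leaving $Z$ lead to distinct casting voters $c_1,\dots,c_k$ and belong to ballots with gaps $g_1,\dots,g_k$. Write $\rho_i$ for the share of $c_i$. The case $k=1$ is trivial.

Take $i\ne j$ with $\rho_i+\rho_j>0$. Let every other $c_\ell$ name only the voter who names her. By Lemma 11(d), all delegating voters now have a common row $\nu$. By (1),

$$\nu=\rho_i\delta_{c_i}+\rho_j\delta_{c_j}+(1-\rho_i-\rho_j)\,\nu.$$

Thus $\nu$ is $\rho$ conditioned on $\{c_i,c_j\}$.

Eliminate the other $c_\ell$, and then the members of $Z$ that are left with one edge. What remains is a cycle of two voters $v_i,v_j$ with second choices $c_i,c_j$ and gaps $g_i,g_j$. If $g_i=g_j$, then $\nu$ is uniform by Lemma 11(c). If $g_i<g_j$, eliminating $v_j$ leaves $v_i$ naming $c_i$ before $c_j$, so $\nu=\delta_{c_i}$ by Lemma 11(d).

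It follows that $\rho$ is uniform on those $c_i$ for which $g_i$ is smallest. ∎

**Proof of Theorem 7.** *The rule $R$ satisfies the axioms.* IIC is clear, and copy-robustness follows from Theorem 3. A uniformly random Borda branching of $G$, conditioned on containing $e$, is a uniformly random Borda branching of $G|e$. This gives hedging-robustness.

For pasting, let $P(u,x)$ be the transition probabilities of the walk with weights $\varepsilon^{r(e)}$. Replace $(v,u)$ by edges $(v,x)$ of weight $\varepsilon^{r(v,u)}P(u,x)$, and discard the loop at $v$ if one arises. This changes no absorption probability. Since $P(u,x)=\varepsilon^{r(u,x)-m}(1+O(\varepsilon))$, the new weights agree with those of the pasted instance up to factors $1+O(\varepsilon)$. By the tree theorem, such factors do not affect the limit.

*Uniqueness.* Let $f$ satisfy the four axioms. A voter with three or more edges can hand all but her first edge to a new voter, whom she names at the rank of her former second choice. Eliminating the new voter restores the instance. By Lemma 11(b), it therefore suffices to prove $f=R$ on binary instances.

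We use induction on the number of open voters, starting from Lemma 12. Let $v$ be open, with first edge $e_1=(v,y_1)$, second edge $e_2=(v,y_2)$, and gap $g$. The rules agree on $G_v$ by induction, so by (1) we only need to show that they agree on the row of $v$. As both satisfy the axioms, it is enough to *determine* this row from the axioms and from instances with fewer open voters.

For each viable $e_i$, the row $\nu_i=f_v(G|e_i)=R_v(G|e_i)$ is known by induction. If only one edge is viable, or if $\nu_1=\nu_2$, then Lemma 11(b) determines $f_v(G)$. So assume that both edges are viable and that $\nu_1\ne\nu_2$.

Let $s(\varepsilon)$ be the probability that the walk with weights $\varepsilon^{r(e)}$, started at $y_2$, reaches $C$ without visiting $v$. It is positive because $e_2$ is viable, and it is a rational function of $\varepsilon$. Hence

$$s(\varepsilon)=(\gamma+o(1))\,\varepsilon^k$$

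for some $\gamma>0$ and some integer $k\ge0$.

**Case 1:** $k=0$. Obtain $J$ by subdividing $e_2$ with a new voter $t$. The instance $J_t$ has fewer open voters, so $f(J_t)=R(J_t)$. By (1),

$$f_t(J)=f_{y_2}(J)=\sum_{c\in C}R_{y_2,c}(J_t)\,\delta_c+R_{y_2,t}(J_t)\,f_t(J).$$

Since $t$ can be reached only through $v$, we have $R_{y_2,t}(J_t)\le1-\gamma<1$. This determines $f_t(J)$. By (1) it also determines $f_v(J)$, which equals $f_v(G)$.

**Case 2:** $k\ge1$. Add a new casting voter $z$ and form three instances.

- In $H_0$, voter $v$ also names $z$, at rank $r(e_2)+k$.
- In $H_1$, the edge $e_1$ is subdivided by a new voter who names $y_1$ at rank 1 and $z$ at rank $1+g+k$.
- In $H_2$, the edge $e_2$ is subdivided by a new voter who names $y_2$ at rank 1 and $z$ at rank $1+k$.

Eliminating the new voter turns both $H_1$ and $H_2$ into $H_0$. So $v$ has the same row $\sigma$ in all three.

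The new voter is not open. Restricting $v$ to one edge in $H_1$ or $H_2$ therefore gives a binary instance with fewer open voters than $G$, on which $f=R$. The rows of $v$ in these four instances are as follows, for some $a\in[0,1]$ and $b=1/(1+\gamma)$.

| | $v$ keeps her first edge | $v$ keeps her second edge |
|---|---|---|
| $H_1$ | $(1-a)\nu_1+a\delta_z$ | $\nu_2$ |
| $H_2$ | $\nu_1$ | $(1-b)\nu_2+b\delta_z$ |

Indeed, the walk from $v$ consists of independent excursions, and the edge to $z$ only cuts an excursion off at its start. It therefore does not change the conditional distribution on $C$. In the bottom right instance, the walk ends in $z$ with probability $\varepsilon^k/(\varepsilon^k+s(\varepsilon))$, which tends to $b$.

By Lemma 11(b), $\sigma$ lies on the segment between the two entries for $H_1$ and on the segment between the two entries for $H_2$. The points $\delta_z,\nu_1,\nu_2$ are affinely independent. Writing $\sigma=x_0\delta_z+x_1\nu_1+x_2\nu_2$, we obtain

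$$a\,x_1=(1-a)\,x_0,\qquad x_2=\gamma\,x_0,\qquad x_0+x_1+x_2=1.$$

This system has a unique solution, and $x_0=a/(1+a\gamma)<1$.

Finally, change $H_0$ by letting $z$ name only $v$. Eliminating $z$ then gives $G$, while letting $z$ cast gives $H_0$. By (1),

$$f_v(G)=x_1\nu_1+x_2\nu_2+x_0\,f_v(G).$$

Since $x_0<1$, this determines $f_v(G)$. ∎

**Proof of Proposition 8.** For each axiom, we give a rule other than $R$ that satisfies the remaining three.

*Without IIC.* Use $R$, except that in three-voter instances a voter who names two casting voters follows her second choice. The other three axioms compare only instances on the same voters. They place no constraint on three-voter instances, because these have at most one delegating voter or only one casting voter.

*Without paste-robustness.* Draw uniformly from all branchings. The arguments given for $R$ establish the other three axioms.

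*Without copy-robustness.* Assign each voter to the smallest casting voter she can reach. IIC is clear, and pasting does not change which casting voters a voter can reach.

For hedging, let $e$ be the first edge of a simple path from $v$ to her representative. Any voter who has a path to her own representative through $v$ has the same representative as $v$. Hence $G|e$ has the same outcome as $G$.

*Without hedging-robustness.* Let $f$ be UniformExit. It differs from $R$ by the example in Section 3.2, satisfies IIC, and is copy-robust by Theorem 3. So (1) and Lemma 11(a) hold for $f$.

By Theorem 3, $R$ is a contraction rule too. On its clusters, its exit distributions have the same supports as those of $f$. The blocks and the supports of the rows depend only on these supports. Hence $f_v(G)$ and $R_v(G)$ always have the same support.

Let $G'$ arise from $G$ by eliminating $u$, who is named only by $v$, and put $K=D\setminus\{u\}$. We show by induction on $|D|$ that the voters in $K$ have the same rows in $G$ and $G'$. By (1) and Lemma 11(a), this implies paste-robustness.

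We may assume that no casting voter is named twice. Indeed, giving each edge into $C$ its own copy of its head changes neither the blocks nor the Borda branchings, and the original outcome is recovered by merging the copies.

For each $x\in K$, the rows of the voters in $K$ agree in $G_x$ and $G'_x$. This follows from Lemma 11(a) if $x=v$ and from the induction hypothesis otherwise. By (1), the rows $f_y(G)$, $y\in K$, therefore solve the system (2) for $G'$. Lemma 9 finishes the proof unless $f_{y,x}(G_x)=f_{y,x}(G'_x)=1$ for all $x,y\in K$.

In that remaining case, Lemma 10 shows that $K$ lies in one final block, both in $G'$ and in $G$. Then $f_v(G')$ is uniform on its support. The same holds for $f_v(G)$ if $D$ is a block of $G$.

Otherwise, the final blocks of $G$ are $K$ and $\{u\}$. Here $\mu_K$ is uniform on its support, and any share of $u$ passes to her first choice. That first choice is either a casting voter with no other share or a member of $K$. In both cases, $f_v(G)$ is again uniform on its support.

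The two supports are those of $R_v(G)$ and $R_v(G')$, which are equal. So $f_v(G)=f_v(G')$, and all voters in $K$ share this row. ∎
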